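\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}

\title{Dense packings of long cylinders are locally aligned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study packings of $\R^3$ by circular cylinders of unit diameter. We prove that density above an explicit constant $\delta_*=0.6801\ldots$ forces alignment. If the cylinders have length at least $L$ and exceed this density in a ball of radius $R$, then a positive proportion of their length has a neighbour at bounded distance and at angle $O(1/\min(L,R))$. The order $1/R$ is optimal. It follows that a stationary packing with no two parallel cylinders has density at most $\delta_*$, far below the Bezdek--Kuperberg bound $\pi/\sqrt{12}=0.9069\ldots$. The same bound holds for the area fraction of non-colliding billiards in the plane. We also obtain a restriction on the distribution of directions and a bound in higher dimensions. The proofs use a positive definite function whose Radon transform is nonpositive on all planes missing the open unit ball.
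\end{abstract}

\section{Introduction}

Long rods that are packed tightly tend to line up. This effect underlies Onsager's theory of liquid crystals \cite{On} and limits the fibre content of composite materials. The geometric question behind it is whether high density alone forces alignment, with no assumption about thermal equilibrium or about how the packing was produced.

A.~Bezdek and W.~Kuperberg \cite{BK} proved that a packing of congruent infinite cylinders has density at most $\pi/\sqrt{12}$, the density of the parallel hexagonal packing. Kusner \cite{Kus} extended this bound, up to a vanishing error, to long finite cylinders. K.~Kuperberg \cite{Ku} constructed a packing of positive density in which no two cylinders are parallel, and raised the problem of how dense such a packing can be. Ismailescu and Laskawiec \cite{IL} improved the construction. Eliyahu \cite{El} reached upper density $\pi/\sqrt{12}$ and lower density arbitrarily close to $\pi/6$. So forbidding exactly parallel pairs does not reduce the upper density at all.

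These constructions turn the direction more and more slowly far from the origin. They do not tell us whether a dense packing can avoid alignment locally. A homogeneous form of the problem, which excludes slow turning, appears in the paper of Benjamini, Shamov and Weiss \cite{BSW} on non-colliding billiards. These are stationary systems of discs in the plane that move with distinct constant velocities and never collide. To our knowledge, no upper bound below $\pi/\sqrt{12}$ was known for such systems, or for stationary packings of nonparallel cylinders.

Here we show that local alignment is unavoidable as soon as the density exceeds $\delta_*=0.6801\ldots$, and we find the exact order of the angle (Theorem~\ref{main} and Example~\ref{twist}). Hence the stationary form of Kuperberg's problem has the opposite answer to the form solved in \cite{El}: a stationary nonparallel packing cannot come close to the hexagonal density. We do not claim that the constant $\delta_*$ is optimal.

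The method is a variant of the linear programming bound of Cohn and Elkies \cite{CE}. For spheres one needs a positive definite function that is nonpositive outside a ball. The interaction of two skew lines is an integral over a plane, so for them only the \emph{Radon transform} has to be nonpositive. This condition is weaker, and the resulting bound is smaller than the density of parallel cylinders.

Section 2 introduces the notions used in the statements, and Section 3 collects elementary facts about axes and plane integrals. The auxiliary function is built in Section 4. Section 5 contains the main theorem and its corollaries. Section 6 treats directional distributions and higher dimensions, and ends with two examples.

\section{Formulation of the problem}

By a \emph{packing} we mean a family of closed segments, rays or lines in $\R^3$, called \emph{axes}, any two of which are at distance at least $1$. The open $1/2$-neighbourhoods of the axes are disjoint cylinders with rounded ends. We assume that all axes have length at least $L$, where $1\le L\le\infty$. Let $\mu$ be the length measure on the union of the axes.

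For a closed ball $B$ of radius $R\ge1$ put
\begin{equation}\label{dens}
M:=\min(L,R),\qquad \delta(B):=\frac{\pi}{4}\,\frac{\mu(B)}{|B|}.
\end{equation}
By the estimates of Section 3.1, $\delta(B)$ differs by $O(1/M)$ from the fraction of $B$ covered by the cylinders. Cylinders with flat ends are covered by the same definition after each axis is shortened by $1$.

The angle between two axes is taken in $[0,\pi/2]$. A point $x$ of an axis is called \emph{$(D,\alpha)$-aligned} if another axis passes within distance $D$ of $x$ and makes an angle at most $\alpha$ with the axis of $x$. Let $A(D,\alpha)$ be the set of such points. We want to know whether a density smaller than $\pi/\sqrt{12}$ already forces $A(D,\alpha)$ to carry a definite part of $\mu$, with $D$ bounded and $\alpha\to0$ as $M\to\infty$.

A random packing by full lines is \emph{stationary} if its law is invariant under translations. Then $\E\mu$ is a multiple $\lambda$ of Lebesgue measure, and the density of the packing is $\delta=\pi\lambda/4$. We call it \emph{skew} if almost surely no two axes are parallel.

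\section{Preliminaries}

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$.

\subsection{Counting axes}

Points on different axes are at distance at least $1$. So a unit ball meets a bounded number of axes and has $\mu$-measure at most $C$. Covering by unit balls gives
\begin{equation}\label{tail}
\int_{|x-y|\ge D}|x-y|^{-p}\,d\mu(y)\le CD^{3-p}\qquad(D\ge1,\ p=4,5).
\end{equation}
In the same way, a spherical shell of unit thickness and radius at most $R+1$ has $\mu$-measure at most $CR^2$.

At most $CR^2$ axes meet the sphere $\partial B$, and at most $CR^3/L$ axes lie entirely inside it. Therefore the number $N$ of axes meeting $B$ satisfies
\begin{equation}\label{count}
N\le C|B|/M.
\end{equation}

\subsection{Pairs of lines and the Radon transform}

Let $K$ be continuous on $\R^3$ with $|K(x)|=O((1+|x|)^{-5})$. Its Radon transform is
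$$[\mathcal RK](n,s):=\int_{x\cdot n=s}K,\qquad |n|=1,\ s\in\R.$$
By the projection-slice theorem \cite{Na}, the Fourier transform of $[\mathcal RK](n,\cdot)$ is $k\mapsto\widehat K(kn)$. If $\widehat K$ has compact support, the same theorem for line integrals gives
\begin{equation}\label{line}
\int_\R K(te)\,dt=\frac1{4\pi^2}\int_{e^\perp}\widehat K,\qquad |e|=1.
\end{equation}

Let $\ell,\ell'$ be nonparallel lines with unit directions $e,e'$, and put $\sigma=|e\times e'|$. Let $p\in\ell$ and $p'\in\ell'$ be their closest points, which we call the \emph{feet}. Then $p-p'=sn$, where $s$ is the distance between the lines and $n$ is a common unit normal.

For $x=p+te$ and $y=p'+t'e'$ we have $x-y=sn+z$ with $z=te-t'e'$. The map $(t,t')\mapsto z\in n^\perp$ has Jacobian $\sigma$. Hence
\begin{equation}\label{pair}
\int_\ell\int_{\ell'}K(x-y)\,dy\,dx=\frac1\sigma[\mathcal RK](n,s).
\end{equation}
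We shall also use the relations
\begin{equation}\label{feet}
|x-y|^2=s^2+|z|^2,\qquad |x-p|\le\frac{|z|}\sigma,\qquad |y-p'|\le\frac{|z|}\sigma.
\end{equation}

\section{Construction of the auxiliary function}

Let $a\in(\pi/2,\pi)$ and $b>0$ be the unique solutions of
\begin{equation}\label{ab}
a\tan a=-1,\qquad b\tanh b=1.
\end{equation}
Thus $a=2.79838\ldots$ and $b=1.19967\ldots$. Define
\begin{equation}\label{const}
\delta_*:=\frac{a^2}{8b^2}=0.6801\ldots,\qquad \lambda_*:=\frac4\pi\,\delta_*.
\end{equation}

\begin{theorem}\label{aux}
There is a continuous radial function $F:\R^3\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $|F(x)|\le C(1+|x|)^{-5}$.
\item[(b)] $\widehat F(\xi)=h(|\xi|)$, where $h$ is even, continuous, nonnegative and supported in $[-2a,2a]$, with $h(0)=1$.
\item[(c)] The function $r(s):=[\mathcal RF](n,s)$ satisfies $r(s)\le0$ for $|s|\ge1$.
\item[(d)] $\int_\R F(te)\,dt=\lambda_*$ for every unit vector $e$.
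\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa=b/a$. For $|k|\le a$ set
$$f(k):=\cosh\kappa k,\qquad g(k):=\int_{|k|}^a\sin(t-|k|)f(t)\,dt,$$
and extend both functions by zero. Since $a<\pi$, the function $g$ is positive on $(-a,a)$. It satisfies $g''+g=f$ on $(0,a)$, and $g(a)=g'(a)=0$. By (\ref{ab}),
$$-g'(0+)=\int_0^a\cos t\cosh\kappa t\,dt
=\frac{\cos a\cosh b}{a(1+\kappa^2)}\,(a\tan a+b\tanh b)=0.$$
Thus $g\in C^1(\R)$, and $g''+g=f$ holds on $\R$ in the sense of distributions. In other words, $(1-s^2)\widehat g(s)=\widehat f(s)$.

Let $I=\int fg>0$ and $h=I^{-1}f*g$. This function has the properties listed in (b). Its inverse Fourier transform is the even entire function
\begin{equation}\label{r}
r(s)=\frac1{2\pi I}\,\frac{\widehat f(s)^2}{1-s^2}.
\end{equation}
Since $\widehat f$ is real on $\R$, we have $r(s)\le0$ for $|s|\ge1$. Both $\widehat f$ and its derivative are $O(1/|s|)$, so $r$ and $r'$ are $O(s^{-4})$. Define
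$$F(x):=-\frac{r'(|x|)}{2\pi|x|}.$$
This function extends continuously to the origin and satisfies (a). Its integral over a plane at distance $s\ge0$ from the origin is $-\int_s^\infty r'(t)\,dt=r(s)$. This proves (c), and (b) follows from the projection-slice theorem.

For (d), consider $U(k)=\int|k-t|f(t)\,dt$ on $[-a,a]$. It is even and $U''=2f$, so $U-2f/\kappa^2$ is constant. The constant is zero, because (\ref{ab}) gives
$$U(a)=\frac{2a\sinh b}{\kappa}=\frac{2\cosh b}{\kappa^2}.$$
Hence $\int|k|h(k)\,dk=I^{-1}\int gU=2/\kappa^2$. By (\ref{line}),
$$\int_\R F(te)\,dt=\frac1{2\pi}\int_0^\infty kh(k)\,dk=\frac1{2\pi\kappa^2}=\lambda_*.\qedhere$$
\end{proof}

\begin{remark}
The form (\ref{r}), a band-limited square divided by $1-s^2$, is familiar from the proofs of Levenshtein's sphere packing bound in \cite{CE}, \cite{Go}. The choice of $f$ is adapted to the line integral in (d).
\end{remark}

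\section{Alignment in dense packings}

Fix a packing, a ball $B$ of radius $R\ge1$ and a number $\rho\ge1$. Let $S_1,\dots,S_N$ be the intersections of the axes with $B$ that have positive length, and let $\ell_i$ be the line containing $S_i$. For $x\in S_i$ let $d_i(x)$ be the distance from $x$ to the nearer endpoint of $S_i$, and put
$$w_i(x):=\min\bigl\{1,\ (d_i(x)/\rho-1)_+\bigr\}.$$
Extend $w_i$ by zero to $\ell_i$. Then $w_i$ has Lipschitz constant at most $1/\rho$. It equals $1$ on $S_i$ outside a set of length at most $4\rho$. If $w_i(p)>0$, then $S_i$ contains every point of $\ell_i$ within distance $\rho$ of $p$.

Let $\sigma_{ij}$ be the sine of the angle between $\ell_i$ and $\ell_j$. Define
$$E_{ij}:=\int_{\ell_i}\int_{\ell_j}F(x-y)\,w_i(x)w_j(y)\,dy\,dx$$
and, for $i\ne j$,
$$J_{ij}:=\int_{S_i}\int_{S_j}|x-y|^{-5}\min\Bigl\{1,\frac{|x-y|}{\rho\sigma_{ij}}\Bigr\}\,dy\,dx.$$
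The minimum is understood to be $1$ when $\sigma_{ij}=0$.

\begin{lemma}\label{off}
For $i\ne j$ we have $E_{ij}\le CJ_{ij}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{ij}$. If $\sigma=0$, the claim follows from Theorem~\ref{aux}(a). Let $\sigma>0$, and use the notation of Section 3.2 for the lines $\ell_i,\ell_j$.

Suppose first that $w_i(p)w_j(p')=0$. By the Lipschitz property and (\ref{feet}),
$$w_i(x)w_j(y)\le\min\Bigl\{1,\frac{|x-y|}{\rho\sigma}\Bigr\},$$
and the claim again follows from Theorem~\ref{aux}(a). It also follows if $s>\rho\sigma$, since then the minimum in $J_{ij}$ is identically $1$.

It remains to treat the case $w_i(p)w_j(p')>0$ and $s\le\rho\sigma$. Now both feet lie on axes, so $s\ge1$ and $r(s)\le0$. On $\ell_i\times\ell_j$ we have
$$|w_i(x)w_j(y)-w_i(p)w_j(p')|\le\frac{2|x-y|}{\rho\sigma}.$$
Together with (\ref{pair}) this gives
$$E_{ij}\le w_i(p)w_j(p')\frac{r(s)}\sigma+\frac C{\rho\sigma^2}\int_{\R^2}\frac{dz}{(s^2+|z|^2)^2}\le\frac C{\rho\sigma^2s^2}.$$

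To bound $J_{ij}$ from below, consider the pairs $(x,y)$ with $|z|\le s$. They form a set of measure $\pi s^2/\sigma$. By (\ref{feet}) they satisfy $|x-p|\le\rho$ and $|y-p'|\le\rho$, so they belong to $S_i\times S_j$. On this set the integrand of $J_{ij}$ is at least $(\sqrt2\,s)^{-5}s/(\rho\sigma)$. Therefore $J_{ij}\ge c/(\rho\sigma^2s^2)$.
\end{proof}

\begin{lemma}\label{energy}
The number $\lambda=\mu(B)/|B|$ satisfies
$$\lambda(\lambda-\lambda_*)\le C\Bigl(\frac\rho M+\frac1\rho+\frac1{|B|}\sum_{i\ne j}J_{ij}\Bigr).$$
\end{lemma}

\begin{proof}
Note that $\lambda\le C$. Let $\nu$ be the measure with density $w_i$ on each $S_i$. By (\ref{count}),
$$\nu(B)\ge\lambda|B|-4\rho N\ge\lambda|B|-C\rho|B|/M.$$
Put $V=F*\mathbf 1_B$. Since $\int F=1$, Theorem~\ref{aux}(a) gives
$$|V(x)-1|\le C\bigl(1+\operatorname{dist}(x,\partial B)\bigr)^{-2}\qquad(x\in B).$$
Summing over shells of unit thickness, we get
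$$\int V\,d\nu=\nu(B)+O(R^2),\qquad \int_BV\,dx=|B|+O(R^2).$$

Since $\widehat F\ge0$, the quadratic form with kernel $F(x-y)$ is nonnegative on the signed measure $\nu-\lambda\mathbf 1_B\,dx$. Hence
\begin{equation}\label{lower}
\sum_{i,j}E_{ij}\ge2\lambda\int V\,d\nu-\lambda^2\int_BV\,dx\ge\lambda^2|B|-\frac{C\rho}M|B|.
\end{equation}

For the diagonal terms we use Theorem~\ref{aux}(a),(d) and the Lipschitz property. They give
$$\int_{\ell_i}F(x-y)w_i(y)\,dy\le\lambda_*+C/\rho\qquad(x\in\ell_i).$$
Thus $\sum_iE_{ii}\le(\lambda\lambda_*+C/\rho)|B|$. We substitute this bound and Lemma~\ref{off} into (\ref{lower}).
\end{proof}

\begin{theorem}\label{main}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\eta\le1$. Suppose that a packing and a ball $B$ satisfy $\delta(B)\ge\delta_*+\eta$ and $M\ge C_0\eta^{-2}$. Then
$$\mu\Bigl(B\cap A\Bigl(\frac{C_0}{\sqrt\eta},\ \frac{C_0}{\eta^2M}\Bigr)\Bigr)\ge c_0\,\eta\,|B|.$$
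\end{theorem}

\begin{proof}
Let $D\ge1$, $0<\alpha\le1$ and $A=A(D,\alpha)$. We split $\sum_{i\ne j}J_{ij}$ into three parts and apply (\ref{tail}) to each, recalling that $|x-y|\ge1$ throughout.

The pairs with $x\in A$ contribute at most $C\mu(B\cap A)$. The pairs with $|x-y|>D$ contribute at most $CD^{-2}|B|$. For all other pairs the angle exceeds $\alpha$, so the integrand is at most $C|x-y|^{-4}/(\rho\alpha)$. They contribute at most $C|B|/(\rho\alpha)$.

The hypothesis gives $\lambda(\lambda-\lambda_*)\ge c\eta$. By Lemma~\ref{energy},
\begin{equation}\label{balance}
c\eta\le\frac\rho M+\frac1\rho+\frac1{D^2}+\frac1{\rho\alpha}+\frac{\mu(B\cap A)}{|B|}.
\end{equation}
With $c$ as in (\ref{balance}), put $\varepsilon=\min(1,c/8)$ and $C_0=\varepsilon^{-2}$, and choose
$$\rho=\varepsilon\eta M,\qquad D=(\varepsilon\eta)^{-1/2},\qquad\alpha=\frac1{(\varepsilon\eta)^2M}.$$
Since $M\ge(\varepsilon\eta)^{-2}$, we have $\rho\ge1$ and $\alpha\le1$. Each of the first four terms on the right of (\ref{balance}) is at most $\varepsilon\eta$. Hence the last term is at least $c\eta/2$.
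\end{proof}

In particular, a packing by full lines with upper density greater than $\delta_*$ contains pairs of axes at bounded distance with arbitrarily small angle. So some limit of its translates contains two parallel cylinders.

\begin{corollary}\label{stat}
A stationary skew packing has density at most $\delta_*$.
\end{corollary}

\begin{proof}
Suppose that the density is $\delta_*+2\eta$ with $\eta>0$. The variables $\delta(B)$ are uniformly bounded and have this mean. So $\delta(B)\ge\delta_*+\eta$ with a probability bounded below independently of $R$. By Theorem~\ref{main} there are $D,K,q>0$ such that, for all large $R$,
\begin{equation}\label{many}
\E\,\mu\bigl(B\cap A(D,K/R)\bigr)\ge q|B|.
\end{equation}
By stationarity, $B$ can be replaced here by the unit cube $Q=[0,1)^3$. Only finitely many axes come within distance $D$ of $Q$, and no two of them are parallel. Thus $\mu(Q\cap A(D,K/R))\to0$ almost surely as $R\to\infty$. Bounded convergence gives a contradiction.
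\end{proof}

Because the angle in Theorem~\ref{main} has order $1/R$, the next statement needs neither invariance in time nor any assumption about negative times.

\begin{corollary}\label{gas}
Let $\{x_i\}$ be a point process in $\R^2$ of intensity $\varrho$, marked with velocities $v_i\in\R^2$. Assume that the marked process is invariant under translations of the plane. Suppose that almost surely the velocities are pairwise distinct and
$$|x_i-x_j+t(v_i-v_j)|\ge1\qquad(i\ne j,\ t\ge0).$$
Then the area fraction $\pi\varrho/4$ is at most $\delta_*$.
\end{corollary}

\begin{proof}
Suppose that $\pi\varrho/4>\delta_*$. This inequality persists if we discard the particles whose speed exceeds a sufficiently large constant. After rescaling time we may therefore assume that $|v_i|\le\varepsilon\le1$, where $\pi\varrho/4>(1+\varepsilon^2)\delta_*$.

Consider the rays $\{(x_i+tv_i,t):t\ge0\}$ in $\R^3$. Points of two different rays at heights $t,t'$ have horizontal distance at least $1-\varepsilon|t-t'|$. So the rays are at distance at least $(1+\varepsilon^2)^{-1/2}$, and after dilation by $(1+\varepsilon^2)^{1/2}$ they form a packing.

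Free motion preserves the intensity of every stationary family of particles. Let $B$ be the ball of radius $R$ centred at $(0,0,R)$. Then
$$\E\,\delta(B)\ge\frac{\pi\varrho}{4(1+\varepsilon^2)}>\delta_*,$$
and (\ref{many}) follows as before.

Suppose that the $i$th ray contains a point of $B\cap A(D,K/R)$. This point has height at most $2R$. Following the two rays back to height zero, we find $j\ne i$ with
$$|v_i-v_j|\le CK/R,\qquad |x_i-x_j|\le C(D+K).$$
Let $\varrho_R$ be the intensity of the particles that have such a partner. Then $\varrho_R\to0$ as $R\to\infty$, because the velocities are distinct. The left side of (\ref{many}) is at most $C\varrho_R|B|$, which is a contradiction.
\end{proof}

\section{Directional distributions and higher dimensions}

Consider a stationary skew packing with $\lambda>0$. Directions are regarded as points of the projective plane. Let $\theta_x$ be the direction of the axis through $x$. The \emph{directional distribution} is the probability measure $P$ defined by
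$$\lambda\int\varphi\,dP=\E\int_Q\varphi(\theta_x)\,d\mu(x).$$
It has no atoms, since an atom would produce infinitely many parallel axes with positive probability.

Let $K(z;\theta,\theta')$ be a Borel kernel that is $O((1+|z|)^{-5})$ uniformly in $\theta,\theta'$. Put
$$\M K:=\E\int_Q\int_{\R^3}K(x-y;\theta_x,\theta_y)\,d\mu(y)\,d\mu(x).$$
By stationarity and (\ref{tail}),
\begin{equation}\label{mean}
\M K=\lim_{R\to\infty}\frac1{|B|}\,\E\iint_{B\times B}K(x-y;\theta_x,\theta_y)\,d\mu(y)\,d\mu(x).
\end{equation}

\begin{lemma}\label{transport}
Let $p(\ell,\ell')\in\ell$ be the foot of the ordered pair of axes $\ell\ne\ell'$. Then
$$\M K=\lambda\int\!\!\int_\R K(t\theta;\theta,\theta)\,dt\,dP(\theta)
+\E\sum_{p(\ell,\ell')\in Q}\ \int_\ell\int_{\ell'}K(x-y;\theta_x,\theta_y)\,dy\,dx.$$
\end{lemma}

\begin{proof}
The first term is the contribution of the pairs $x,y$ on the same axis. For $m,m'\in\mathbb Z^3$, let $H(m,m')$ be the expected integral of $K$ over the pairs on different axes with $x\in Q+m$ and $p(\ell,\ell')\in Q+m'$. By stationarity, $H(0,m)=H(-m,0)$. Hence $\sum_mH(0,m)=\sum_mH(m,0)$, which is the claim. The same identity for $|K|$, together with (\ref{tail}), shows that all sums converge absolutely.
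\end{proof}

For $\theta\ne\theta'$ let $n(\theta,\theta')$ be the common normal direction. Let $\omega_\theta$ be the uniform probability measure on the circle of directions orthogonal to $\theta$. For ergodic packings, Corollary~\ref{stat} is the case $u=1$ of the following inequality.

\begin{theorem}\label{dir}
Let a stationary skew packing of density $\delta>0$ be ergodic under translations. Then every Borel function $u(n,\theta)\ge0$ on pairs of orthogonal directions satisfies
\begin{equation}\label{flag}
\delta\iint_{\theta\ne\theta'}u(n,\theta)\,u(n,\theta')\,dP(\theta)\,dP(\theta')
\le\delta_*\iint u(n,\theta)^2\,d\omega_\theta(n)\,dP(\theta),
\end{equation}
where $n=n(\theta,\theta')$ on the left.
\end{theorem}

\begin{proof}
It suffices to treat nonnegative polynomials $u$ on $S^2\times S^2$ that are even in each variable. Uniform approximation then gives (\ref{flag}) for continuous $u$. Bounded almost everywhere approximation, with respect to the sum of the measures involved, gives it for bounded Borel $u$. Monotone convergence gives the general case.

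Let $\Phi$ be a radial Schwartz function with $0\le\widehat\Phi\le1$ and $\widehat\Phi=1$ near the origin. For $T\ge1$ put $\Phi_T(x)=T^{-3}\Phi(x/T)$, and define $K$ by
$$\widehat K(\xi;\theta,\theta')=u\Bigl(\frac\xi{|\xi|},\theta\Bigr)\,u\Bigl(\frac\xi{|\xi|},\theta'\Bigr)\,h(|\xi|)\,\bigl(1-\widehat\Phi(T\xi)\bigr).$$
Since $h$ has compact support, $K$ is the convolution of $F$ with a Schwartz function. For fixed $T$ the bounds on that function are uniform in $\theta,\theta'$, so $K$ has the required decay. The double integral in (\ref{mean}) equals
$$\frac1{(2\pi)^3}\int h(|\xi|)\bigl(1-\widehat\Phi(T\xi)\bigr)\Bigl|\int_Bu\Bigl(\frac\xi{|\xi|},\theta_x\Bigr)e^{ix\cdot\xi}\,d\mu(x)\Bigr|^2d\xi.$$
Thus $\M K\ge0$.

Now apply Lemma~\ref{transport}. By (\ref{line}), its first term is at most $\lambda\lambda_*\iint u^2\,d\omega_\theta\,dP$. Put $W(\theta,\theta')=u(n,\theta)u(n,\theta')$ for $\theta\ne\theta'$, and $W(\theta,\theta)=0$. By (\ref{pair}) and the projection-slice theorem, any two different axes satisfy
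$$\int_\ell\int_{\ell'}K=\frac W\sigma\Bigl(r(s)-[\mathcal R(F*\Phi_T)](n,s)\Bigr)\le-\int_\ell\int_{\ell'}W\,(F*\Phi_T).$$
A second application of Lemma~\ref{transport} yields
\begin{equation}\label{prelimit}
\M\bigl[W\,(F*\Phi_T)\bigr]\le\lambda\lambda_*\iint u^2\,d\omega_\theta\,dP.
\end{equation}

It remains to show that the left side tends to $\lambda^2\iint W\,dP\,dP$ as $T\to\infty$. The bound for $\mu$ on unit balls gives
\begin{equation}\label{shift}
\int|\Phi_T(x-z-y)-\Phi_T(x-y)|\,d\mu(y)=O(|z|/T).
\end{equation}
Since $\int F=1$ and $\int|z||F(z)|\,dz<\infty$, we may replace $F*\Phi_T$ in (\ref{prelimit}) by $\Phi_T$ at a cost of $O(1/T)$.

For continuous $\varphi$, the mean ergodic theorem gives
$$\int\Phi_T(x-y)\varphi(\theta_y)\,d\mu(y)\longrightarrow\lambda\int\varphi\,dP$$
in mean square. By (\ref{shift}), the supremum of the error over $x\in Q$ also tends to zero in mean square. Hence $\M[W'\Phi_T]\to\lambda^2\iint W'\,dP\,dP$ when $W'$ is a product of continuous functions of $\theta$ and of $\theta'$. By uniform approximation this holds for every continuous $W'$.

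The same argument applies to $|\Phi_T|$, with the additional factor $\int|\Phi|$. Since $P\times P$ gives no mass to the diagonal, small neighbourhoods of the diagonal contribute arbitrarily little in the limit. The function $W$ is bounded and is continuous off the diagonal, so the convergence holds for $W$ as well.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{dir}, the measure $P$ vanishes on every great circle and on every set of zero one-dimensional Hausdorff measure.
\end{corollary}

\begin{proof}
Let $Z$ be a great circle or a compact set of zero length. Let $u$ be the indicator of the pairs $(n(\theta,\theta'),\theta)$ with distinct $\theta,\theta'\in Z$. For fixed $\theta$ the corresponding set of $n$ is $\omega_\theta$-null. Indeed, it is at most one point in the first case, and a locally Lipschitz image of a set of zero length in the second. So (\ref{flag}) reads $\delta P(Z)^2\le0$. Inner regularity of $P$ removes the compactness assumption.
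\end{proof}

In higher dimensions the cost of excluding common directions is much greater. Let $\beta_m$ be the volume of the unit ball in $\R^m$. Parallel $k$-flats in $\R^{2k+1}$ can be thickened to a packing of density at least $2^{-k-1}$, by using a saturated sphere packing of $\R^{k+1}$.

\begin{theorem}
Consider a stationary family of $k$-flats in $\R^{2k+1}$ at mutual distances at least $1$. Suppose that almost surely no two of them contain parallel lines. Then their $1/2$-neighbourhoods have density at most
$$(\max h)\,\beta_{k+1}^2\Bigl(\frac a{2\pi}\Bigr)^{k+1}=k^{-k}e^{O(k)}.$$
\end{theorem}

\begin{proof}
Let $\mu$ be the $k$-dimensional measure on the flats, and let $\lambda$ be its intensity. As in Section 3.1, $\mu$ is bounded on unit balls.

Take an even function $\psi\in C_0^\infty(\R)$ with $\psi\ge0$, $\widehat\psi\ge0$ and $\int\psi=1$, and put $h_1=h*\psi$. Then $h_1(|\xi|)$ is the Fourier transform of a Schwartz function $F_1$ on $\R^{2k+1}$. The integral of $F_1$ over a hyperplane at distance $s\ge1$ from the origin is $r(s)\widehat\psi(s)\le0$.

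Two flats of the family have unique closest points, and their difference set is a hyperplane. So (\ref{pair}) holds with a positive Jacobian in place of $\sigma$. The proof of Lemma~\ref{transport} then gives
$$\M F_1\le\frac{\lambda}{(2\pi)^{k+1}}\int_{\R^{k+1}}h_1(|\xi|)\,d\xi.$$
Positive definiteness, applied to $\mathbf 1_B(\mu-\lambda\,dx)$ with $R\to\infty$, gives $\M F_1\ge\lambda^2h_1(0)$. Letting $\psi$ concentrate at the origin, we obtain $\lambda\le(\max h)\beta_{k+1}(a/\pi)^{k+1}$. The density equals $\lambda\beta_{k+1}2^{-k-1}$.
\end{proof}

Two examples show the limits of Theorem~\ref{main}.

\begin{example}\label{twist}
The order $1/R$ of the angle cannot be improved at any density between $\delta_*$ and $\pi/\sqrt{12}$. We twist a parallel packing, as in \cite{IL}. Let $z$ run over the points with $|z|\le R$ of the hexagonal lattice of minimal distance $1$ in $\mathbb C$. For $0<\varepsilon\le1$ take the lines
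$$\bigl\{\bigl((1+i\varepsilon t/R)z,\ t\bigr):t\in\R\bigr\}\subset\mathbb C\times\R.$$
Their slopes are at most $\varepsilon$, and each horizontal section is $1$-separated. As in the proof of Corollary~\ref{gas}, they form a packing after dilation by $(1+\varepsilon^2)^{1/2}$.

Let $B$ be the ball of radius $R$ about the origin. Inside $B$, each horizontal section of this packing is a hexagonal lattice of minimal distance at most $1+\varepsilon^2$. Hence
$$\delta(B)\ge\frac{\pi}{\sqrt{12}}(1+\varepsilon^2)^{-2}-O(1/R).$$
Any two axes make an angle of at least $c\varepsilon/R$.
\end{example}

\begin{example}\label{lattice}
The threshold cannot be zero. The following lattice construction is of the kind used by Kallenberg \cite{Ka}. We include it only to show that Corollaries~\ref{stat} and~\ref{gas} are not vacuous, and claim no novelty for it.

The points $(x,v)\in\R^2\times\R^2$ with
$$x=(m_1+m_2\sqrt3,\ m_3+m_4\sqrt3),\qquad v=(-m_3+m_4\sqrt3,\ m_1-m_2\sqrt3),$$
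where $m\in\mathbb Z^4$, form a lattice of covolume $12$. On it,
$$\det(x,v)=m_1^2+m_3^2-3m_2^2-3m_4^2.$$
By descent modulo $3$, this integer is nonzero for $m\ne0$.

Consider all lattices of covolume $12$ with $|\det(x,v)|\ge1$ at every nonzero point. They form a compact set by Mahler's criterion, and this set is invariant under the shears $(x,v)\mapsto(x+tv,v)$. Choose a lattice according to a shear-invariant probability measure on this set. Translate it uniformly at random, and keep the points with $|v|\le1/2$.

The resulting particle system is stationary in space and time and has intensity $\pi/48$. The difference $(x,v)$ of two particles satisfies $0<|v|\le1$ and
$$|x+tv|\ge|\det(x,v)|/|v|\ge1\qquad(t\in\R).$$
Thus the area fraction $\pi^2/192$ is possible in Corollary~\ref{gas}. Slowing the particles and passing to their world lines gives stationary skew packings of density arbitrarily close to $\pi^2/192$.
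\end{example}

\section{Conclusion}

Density above $\delta_*=0.6801\ldots$ forces neighbouring cylinders to align, at the optimal angular scale. Consequently neither stationary skew packings nor non-colliding billiards with distinct velocities can approach the hexagonal density. Two questions remain open. The exact threshold is not determined here: we only know that it lies between $\pi^2/192$ and $\delta_*$. Also, Theorem~\ref{main} is a local statement, and it does not decide whether high density forces orientational order at long range.

\begin{thebibliography}{99}

\bibitem{BSW} I.~Benjamini, A.~Shamov and B.~Weiss, Non-colliding billiards in the plane. Preprint (2026), arXiv:2605.23575.

\bibitem{BK} A.~Bezdek and W.~Kuperberg, Maximum density space packing with congruent circular cylinders of infinite length. {\it Mathematika} (1990) {\bf 37}, 74--80.

\bibitem{CE} H.~Cohn and N.~Elkies, New upper bounds on sphere packings I. {\it Ann. of Math.} (2003) {\bf 157}, 689--714.

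\bibitem{El} O.~Eliyahu, On non-parallel cylinder packings. Preprint (2023), arXiv:2310.06943.

\bibitem{Go} D.V.~Gorbachev, An extremal problem for entire functions of exponential spherical type connected with the Levenshtein bound on the sphere packing density in $\R^n$. {\it Izv. Tula State Univ., Ser. Mat. Mekh. Inform.} (2000) {\bf 6}, 71--78 (in Russian).

\bibitem{IL} D.~Ismailescu and P.~Laskawiec, Dense packings with nonparallel cylinders. Preprint (2018), arXiv:1809.10721.

\bibitem{Ka} O.~Kallenberg, A counterexample to R.~Davidson's conjecture on line processes. {\it Math. Proc. Cambridge Philos. Soc.} (1977) {\bf 82}, 301--307.

\bibitem{Ku} K.~Kuperberg, A nonparallel cylinder packing with positive density. {\it Mathematika} (1990) {\bf 37}, 324--331.

\bibitem{Kus} W.~Kusner, Upper bounds on packing density for circular cylinders with high aspect ratio. {\it Discrete Comput. Geom.} (2014) {\bf 51}, 964--978.

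\bibitem{Na} F.~Natterer, {\it The Mathematics of Computerized Tomography.} Teubner, Stuttgart, 1986.

\bibitem{On} L.~Onsager, The effects of shape on the interaction of colloidal particles. {\it Ann. New York Acad. Sci.} (1949) {\bf 51}, 627--659.

\end{thebibliography}

\end{document}
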